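\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\BK{\mathbb K}
\def\BB{\mathbb B}
\def\Qb{\overline{\mathbb Q}}
\def\Zb{\overline{\mathbb Z}_p}
\def\Zh{\widehat{\mathbb Z}}
\def\calH{\mathcal H}
\def\calO{\mathcal O}
\def\calR{\mathcal R}
\def\calZ{\mathcal Z}
\def\W{\mathcal W}
\def\BdR{B_{\mathrm{dR}}^+}
\def\Fil{\mathrm{Fil}}
\def\Li{\mathrm{Li}}
\def\diag{\mathrm{diag}}
\def\ev{\mathrm{ev}}
\def\z{\zeta}
\def\uz{\underline\zeta}
\def\ve{\varepsilon}
\def\e{\mathbf e}
\def\bq{\mathbf q}
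\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Nahm sums glue at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Scholze, Wheeler and Zagier proved that the asymptotic series of a Nahm sum at roots of unity glue $p$-adically, once $2$, $3$, the ramified primes and finitely many other primes are discarded. We show that no prime has to be discarded. For every $p$, the series at the roots of unity of order $mp^n$ with $n\ge n_0$ are the expansions of a single overconvergent Witt vector, where $n_0$ does not depend on $m$ and is zero for almost all $p$. The series and their descendants generate an invertible module over a Habiro ring in which no prime is inverted, and they are determined by their expansions at finitely many roots of unity. We bound $n_0$ linearly by the valuation of the one-loop invariant, and show by examples that a linear dependence cannot be avoided.
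\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Prologue}

A symmetric integer matrix and a non-degenerate solution of its Nahm equations determine a number field $\BK$, an element $\xi$ of its Bloch group, and a power series at each root of unity. Such series include the perturbative Chern--Simons invariants of many hyperbolic knots. The main theorem of Garoufalidis, Scholze, Wheeler and Zagier~\cite[Thm.~5]{GSWZ} places them in a module, indexed by $\xi$, over a Habiro ring.

That theorem involves an integer $\Delta$ divisible by $6$ and by the discriminant of $\BK$. It omits the roots of unity whose order is not prime to $\Delta$, and its gluing condition is empty at the primes dividing $\Delta$. The behaviour of the series at those primes is the first problem listed in~\cite[\S1.9]{GSWZ}.

We prove a gluing theorem that holds at every prime. At a good prime the series are the Taylor expansions of a function on a $p$-adic disc. At a bad prime such a function still exists on an annulus, which contains all but finitely many of the roots of unity in the disc. In general the annulus cannot be filled in.

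\subsection{A computation at a ramified prime}
\label{sub.exp}

For the $4_1$ knot we have $\BK=\BQ(\sqrt{-3})$. Let $S(\z)$ be the constant term of the symmetrised series at a root of unity $\z$. For $\z$ of order $1$, $3$ and $9$ one finds
\be\label{41values}
\sqrt{-3}\,S(\z)\;=\;1,\qquad 6,\qquad 3(15\alpha^2+23\alpha+5)\qquad(\alpha=\z+\z^{-1}),
\ee
so that $S(\z)$ has $3$-adic valuation $-\frac12$, $\frac12$ and $\frac56$. The first value is not integral, which rules out gluing in the usual sense. Nevertheless, we will see that the series at compatible roots of unity of orders $3,9,27,\dots$ are all expansions of one \emph{Laurent} series in $q-1$ with coefficients in $\BZ_3$, which converges for $3^{-3/2}<|q-1|<1$.

\subsection{Nahm sums near roots of unity}

Fix a symmetric $N\times N$ integer matrix $A$ with diagonal $a\in\BZ^N$, and put $Q(n)=\frac12(n^tAn+a\cdot n)$. The Nahm sum and its descendants are
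\be\label{Fdef}
F_\nu(s,q)=\sum_{n\in\BZ_{\ge0}^N}\frac{(-1)^{a\cdot n}q^{Q(n)+\nu\cdot n}}{(q;q)_{n_1}\cdots(q;q)_{n_N}}\,s^n\;\in\;\BQ(q)[\![s]\!],\qquad\nu\in\BZ^N .
\ee
Let $z=z(t)\in\BZ[\![t]\!]^N$ be the solution with $z(0)=1$ of
\be\label{nahm}
1-z_j=(-1)^{a_j}t_j\prod_iz_i^{A_{ij}},\qquad j=1,\dots,N,
\ee
and put
\[
\delta=z^{-a}\det\big(\diag(1-z)A+\diag(z)\big),\qquad
V=-\sum_j\Li_2(1-z_j)-\tfrac12(\log z)^tA\log z .
\]
For a root of unity $\z$ of order $m$ we define $f_{\nu,\z}(t,h)$ by
\be\label{fdef}
F_\nu(t^{1/m},\z e^h)=e^{V(t)/(m^2h)}f_{\nu,\z}(t,h).
\ee
This is a power series in $h$ whose coefficients are algebraic functions of $t$.

Now fix a solution $z^\circ\in(\Qb^\times)^N$ of~\eqref{nahm} with $t=(1,\dots,1)$, at which $\delta$ takes a value $\delta^\circ\ne0$, and let $\BK=\BQ(z^\circ)$. Setting $t^{1/m}=1$ and $z=z^\circ$ gives collections
\[
f_\nu=(f_{\nu,\z}(h))_\z,\qquad f_{\nu,\z}(h)\in\Qb[\![h]\!],
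\]
indexed by all roots of unity. The choice of branches is explained in Section~\ref{sub.spec}. The collection $f_0$ is the one called $f_{A,z}$ in~\cite{GSWZ}. For any collection $f$ we write $\bar f$ for its image under $q\mapsto q^{-1}$, so that $\bar f_\z(h)=f_{\z^{-1}}(-h)$.

\subsection{Habiro rings and modules with no inverted primes}
\label{sub.def}

We first describe the action of the absolute Galois group $G_\BK$. For $c\in\Zh(2)=\varprojlim\mu_m^{\otimes2}$ and $\z$ of order $m$, let $\ve_\z(c)\in\mu_m$ be such that $c$ maps to $\ve_\z(c)\otimes\z$. Then
\be\label{eps}
\ve_{\z^\gamma}(c)^\gamma=\ve_\z(c)\quad\text{if }(\gamma,m)=1,\qquad
\ve_{\z^p}(c)=\ve_\z(c)^p\quad\text{if }p\mid m .
\ee
A \emph{type} is a pair $\tau=(c,\kappa)$ of a continuous cocycle $c:G_\BK\to\Zh(2)$ and a continuous character $\kappa:G_\BK\to\{\pm1\}$. For instance, the \'etale Chern class of an element of $K_3(\BK)$ is represented by such a cocycle. A collection $f$ has type $\tau$ if
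\be\label{type}
\sigma(f_\z)=\kappa(\sigma)\,\ve_{\sigma\z}(c(\sigma))\,f_{\sigma\z}\qquad\text{for all }\z\text{ and all }\sigma\in G_\BK .
\ee

Next fix a prime $p$ and an embedding $\Qb\subset\BC_p$, with valuation $v$ normalised by $v(p)=1$. Let $\BC_p^\flat$ be the tilt of $\BC_p$, with ring of integers $\calO^\flat$, and let $\W=W(\calO^\flat)$ be Fontaine's ring $A_{\inf}$. For $r>0$ we use the ring of overconvergent Witt vectors
\[
\W_r=\Big\{\sum_{k\ge0}p^k[x_k]\in W(\BC_p^\flat)\;\Big|\;v(x_k)+rk\to\infty\Big\}.
\]
For $n\ge0$ with $p^n\ge r$, the rule $[x]\mapsto[x^{1/p^n}]$ defines an injective, continuous, Galois equivariant homomorphism $\iota_n:\W_r\to\BdR$; see~\cite{CC} and~\cite[\S2]{Berger}. Recall that $\BdR$ is a complete discrete valuation ring containing $\Qb_p$, with residue map $\theta:\BdR\to\BC_p$. We write $\Fil^k$ for the powers of its maximal ideal.

A \emph{tower} is a sequence $\uz=(\z_n)_{n\ge0}$ with $\z_{n+1}^p=\z_n$, where $\z_n$ has order $m_n=m_0p^n$ and $p\nmid m_0$. To a tower we attach
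\[
\bq=[\uz]\in\W,\qquad\ell=\log(\bq^{m_0})\in\BdR,\qquad h_n=\ell/m_n .
\]
Then $\ell$ is a uniformiser and $\iota_n(\bq)=\z_ne^{h_n}$. Thus $\iota_n$ is expansion at $q=\z_n$.

As usual we embed $\BZ_p(2)$ in $\Fil^2$ by $\epsilon\otimes\epsilon'\mapsto\log[\epsilon]\log[\epsilon']$. Let $G_v\subset G_\BK$ be the decomposition group. By Tate's theorem~\cite{Tate}, $H^i(G_v,\BC_p(j))=0$ for $i=0,1$ and $j\ne0$. Hence there is a unique $\Omega_c\in\Fil^2$ with
\be\label{Omega}
\sigma\Omega_c-\Omega_c=c_p(\sigma)\qquad(\sigma\in G_v),
\ee
where $c_p$ is the $p$-component of $c$. This period takes over the role of the $p$-adic dilogarithm in~\cite[Def.~1.3]{GSWZ}.

\begin{definition}\label{def.glue}
A collection $f$ of type $(c,\kappa)$ \emph{glues from level} $n_0\in\BZ_{\ge0}$ at the given embedding if for every tower there are $r<p^{n_0}$ and $\Phi\in\W_r$ such that
\be\label{glue}
\iota_n\Phi=\exp\Big(\frac{\Omega_c}{m_n^2h_n}\Big)\,f_{\z_n}(h_n)\qquad\text{for all }n\ge n_0 .
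\ee
For a positive integer $M$, let $\calH^{(M)}_{\BK,\tau}$ be the set of collections of type $\tau$ that glue from level $v(M)$ for every prime $p$ and every embedding $\Qb\subset\BC_p$.
\end{definition}

The trivial type gives a ring $\calH^{(M)}_\BK$, and each $\calH^{(M)}_{\BK,\tau}$ is a module over it. The new gluing condition extends the known one.

\begin{proposition}\label{prop.compare}
Let $p$ be unramified in $\BK$. A collection of trivial type glues from level $0$ at all embeddings into $\BC_p$ if and only if its series are $p$-integral in the variables $q-\z$ and satisfy the Frobenius gluing condition of~\cite[Def.~1.1]{GSWZ} at $p$.
\end{proposition}

In particular $\calH^{(1)}_\BQ$ is Habiro's original ring~\cite{Habiro}. If $\Delta$ is divisible by $M$ and by the discriminant, then $\calH^{(M)}_\BK$ is the subring of $\calH_{\calO_\BK[1/\Delta]}$ cut out by the gluing conditions at the primes dividing $\Delta$.

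\subsection{The main theorems}

\begin{theorem}\label{thm.main}
For every symmetric integer matrix $A$ and every non-degenerate solution $z^\circ$ there are a type $\tau$ and a positive integer $M$ such that
\[
f_\nu\in\calH^{(M)}_{\BK,\tau}\qquad\text{for all }\nu\in\BZ^N .
\]
This module is invertible and is generated by finitely many of the $f_\nu$. One can choose $M$ to have no prime factors other than $2$, $3$ and the primes above which some $z_j^\circ$ or $\delta^\circ$ is not a unit.
\end{theorem}

The character in $\tau$ is that of $\sqrt{\delta^\circ}$, and the cocycle is computed in Proposition~\ref{prop.galois}. The next theorem gives levels that depend on $A$ only through $\delta^\circ$.

\begin{theorem}\label{thm.level}
Fix an embedding $\Qb\subset\BC_p$ under which all $z_j^\circ$ are units.
\begin{itemize}
\item[(a)] If $p$ is odd, every $f_\nu$ glues from each level
\[
n_0>3v(\delta^\circ)-\frac{p(p-3)}{(p-1)(p-2)}.
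\]
\item[(b)] For any $p$, every product $f_\nu\bar f_{\nu'}$ glues from each level
\[
n_0>3v(\delta^\circ)-\frac p{p-1}.
\]
\end{itemize}
\end{theorem}

It would be natural to hope for $M=1$, or at least for a bounded level. Both hopes fail.

\begin{theorem}\label{thm.sharp}
\emph{(a)} For the $4_1$ knot, $p=3$ and $n_0=0$, the two sides of the inequality in Theorem~\ref{thm.level}(b) are equal, and $f_0\bar f_0$ does not glue from level $0$.

\emph{(b)} For every odd prime $p$ and every $k\ge1$ there is a pair $(A,z^\circ)$ with $\BK=\BQ$, $v(z_j^\circ)=0$ and $v(\delta^\circ)=k$ for which some $f_\nu$ does not glue from level $k-1$.
\end{theorem}

When $\Delta>1$, an element of $\calH_{\calO_\BK[1/\Delta]}$ consists of infinitely many unrelated pieces~\cite[Rem.~1.2]{GSWZ}. The series $f_\nu$ are much more rigid.

\begin{corollary}\label{cor.main}
Let $f\in\calH^{(M)}_{\BK,\tau}$, for instance $f=f_\nu$.
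\begin{itemize}
\item[(a)] The collection $f$ is determined by the finitely many series $f_\z$ with $\z^M=1$.
\item[(b)] For every $p$ and every tower, either $f_{\z_n}=0$ for all $n\ge v(M)$, or there are $\mu_0\in\BZ_{\ge0}$ and $\mu_1\in\BQ$ such that $v(f_{\z_n}(0))=\mu_0+\mu_1p^{-n}$ for all large $n$.
\end{itemize}
\end{corollary}

The proof begins near $t=0$, where products of Nahm sums in which the exponential factors cancel converge, and hence glue. We transport this to $z^\circ$ by a maximum principle. Interpolating the series modulo $(q;q)_J$ then requires denominators of valuation $O(J)$. At the radius of the $p^n$-th roots of unity, and in the same normalisation, $(q;q)_J$ has valuation about $nJ$. So the interpolation converges once $n$ is large. A B\'ezout identity and Frobenius recover the series from their products.

\subsection{The relation with earlier work}

Take $\Delta$ as in~\cite{GSWZ} and divisible by $M$. By Theorem~5, Proposition~1.5(b) and the remark on descendants in \S3.3 of that paper, together with our identity~\eqref{bezout1}, the module in their main theorem is also generated by the $f_\nu$. It is therefore obtained from $\calH^{(M)}_{\BK,\tau}$ by restricting to orders prime to $\Delta$ and extending scalars. Our proofs do not use their theorem.

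We do borrow several of their ideas: the deformation in $t$, the Dwork quotient, and the products $f(q^\gamma)^\gamma f(q^{-1})$. They also announce in~\cite[\S1.9]{GSWZ}, without proof, that the series give sections of line bundles on part of $\mathrm{Spa}(A_{\inf})$. Definition~\ref{def.glue} is in that spirit. The later work on these rings that we know of, in particular~\cite{BG,GW,Wagner}, concerns \'etale algebras and so inverts the discriminant.

The expansion in Section~\ref{sub.FGI} is a variant of the formal Gaussian integrals of~\cite{DG,GZ,GSWZ}. The measures in Section~\ref{sub.galois} are those of Nakamura and Wojtkowiak~\cite{NW}, and the link between cyclic dilogarithms and $K_3$ is due to Calegari, Garoufalidis and Zagier~\cite{CGZ}. Formula~\eqref{qbin} was found for $\nu=\nu'=0$ by Garoufalidis and Wheeler~\cite{GW}. The determinant that follows it is a $q$-analogue of one familiar from Lagrange inversion and $Q$-systems~\cite{KNT}. Enlarging a domain of convergence by Frobenius is Dwork's device.

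\subsection{What is not proved here}

For $m$ prime to $\Delta$, the Kummer classes of the constant terms are identified with Chern classes of $\xi$ in~\cite{GSWZ}, using~\cite{CGZ,Hutchinson}. We construct the cocycle $c$ at all primes, but we do not extend that identification. At $p=2$, and at places where some $z_j^\circ$ is not a unit, our bound for the level of $f_\nu$ depends on $A$. Finally, our results show that the worst level at an odd prime grows like $v(\delta^\circ)$ times a factor between $1$ and $3$, and we do not determine that factor.

\section{Three algebraic properties of the deformed series}

In this section we establish a degree bound, a transformation law and a bilinear identity, all for roots of unity of arbitrary order. We regard $\Qb$ as a subfield of $\BC$ and write $\e(x)=e^{2\pi ix}$. Fractional powers of series with constant term $1$ are given by the binomial series.

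By~\eqref{nahm}, the $t_j$ and $\delta$ are Laurent polynomials in $z$, and $\det(\partial t/\partial z)$ is $\pm\delta$ times a monomial. Hence $\BQ[z^{\pm1},\delta^{-1}]$ is \'etale over $\BQ[t]$. The \emph{degree} of a Laurent polynomial is the largest value of $\sum|n_j|$ among its monomials $z^n$. We put $\|z\|=\max_j\max(|z_j|,|z_j|^{-1})$.

\subsection{Formal Gaussian integration with bounds}
\label{sub.FGI}

Let $\z$ have order $m$ and put $\chi(n)=(-1)^{a\cdot n}\z^{Q(n)}$. With $e_j$ the standard basis vectors, we have
\be\label{chi}
\chi(n+n')=\chi(n)\chi(n')\z^{n^tAn'},\qquad\chi(n+me_j)=(-1)^{a_j}\chi(n).
\ee
So there is a Fourier expansion
\[
\chi(n)=\sum_{\alpha\in(\BZ/m)^N}\hat\chi(\alpha)\,\e\Big(\frac{n\cdot(\alpha+a/2)}m\Big).
\]
Put
\[
\eta_{\alpha,j}=\e\Big(\frac{\alpha_j+a_j/2}m\Big)t_j^{1/m}\prod_iz_i^{A_{ij}/m},\qquad
D_\z(\eta)=\prod_{j=1}^N\prod_{i=0}^{m-1}(1-\z^i\eta_j)^{i/m},
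\]
so that $\eta_{\alpha,j}^m=1-z_j$.

\begin{proposition}\label{prop.FGI}
There are rational functions $R_k(\eta)$ over $\BQ(\z)$, depending on $\nu$ and $\z$, with $R_0=\prod_j(\eta_j;\z)_{\nu_j}$, such that
\be\label{FGI}
f_{\nu,\z}(t,h)=\delta^{-1/2}z^{\frac{(1-m)a}{2m}}\sum_{\alpha}\hat\chi(\alpha)D_\z(\eta_\alpha)\sum_{k\ge0}R_k(\eta_\alpha)h^k .
\ee
Every branch of the coefficient of $h^k$ is $O\big(|\delta|^{-3k-1/2}\|z\|^{C_Ak+C_\nu}\big)$ on $(\BC^\times)^N$. Here $C_A$ depends only on $A$, and $C_\nu$ only on $A$ and $\nu$. The implied constant may also depend on $\z$ and $k$.
\end{proposition}

\begin{proof}
Let $s=t^{1/m}$ and $u=(u_1,\dots,u_N)$. For a symmetric matrix $B$ over $\Qb[\![s]\!]$ and $g\in\Qb[\![u,h]\!][h^{-1}][\![s]\!]$, put $\langle g\rangle_B=\exp(\frac h2\partial_u^tB\partial_u)g\,|_{u=0}$. For a vector $w$ and a symmetric matrix $H$ that vanish at $s=0$, we have the usual rules
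\begin{align*}
\langle g(u)\rangle_A&=e^{-w^tAw/2h}\big\langle e^{-w\cdot u/h}g(u+Aw)\big\rangle_A,\\
\big\langle e^{-u^tHu/2h}g\big\rangle_A&=\det(1+AH)^{-1/2}\langle g\rangle_{(1+AH)^{-1}A}.
\end{align*}
Since $\langle e^{n\cdot u}\rangle_A=e^{hn^tAn/2}$, Euler's expansion of $1/(X;q)_\infty$ gives, for $q=\z e^h$,
\[
F_\nu(s,q)=\sum_\alpha\hat\chi(\alpha)\Big\langle\prod_j\frac{(X_j;q)_{\nu_j}}{(X_j;q)_\infty}\Big\rangle_A,\qquad
X_j=\e\Big(\frac{\alpha_j+a_j/2}m\Big)s_je^{\tilde u_j},
\]
where $\tilde u=u+ah/2$. Apply the first rule with $w=\frac1m\log z$. It replaces $X_j$ by $\eta_{\alpha,j}e^{\tilde u_j}$. Omitting the indices, we have
\[
-\log(\eta e^{\tilde u};q)_\infty=-\sum_{i=0}^{m-1}\sum_{k,l\ge0}\frac{B_k(i/m)}{k!\,l!}(mh)^{k-1}\tilde u^l\,\Li_{2-k-l}(\z^i\eta),
\]
where the $B_k$ are the Bernoulli polynomials. Give $u$ weight $1$ and $h$ weight $2$. The terms of weight at most $0$ are
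\[
-\frac{\Li_2(1-z)}{m^2h}+\frac{\tilde u\log z}{mh}-\frac{1-z}z\,\frac{u^2}{2h}+\sum_{i=0}^{m-1}\Big(\frac im-\frac12\Big)\log(1-\z^i\eta).
\]
The term linear in $u$ cancels $-w\cdot u/h$. The second rule, with $H=\diag((1-z)/z)$, now yields $e^{V/(m^2h)}$ and the prefactors in~\eqref{FGI}, because $\det(1+AH)\prod z_j=z^a\delta$.

A term of weight $d\ge1$ has degree at most $d+2\le3d$ in $u$. Its coefficient is a polynomial of degree at most $d+1\le2d$ in the $(1-\z^i\eta)^{-1}$. The same holds for the terms of $\log\big((\eta e^{\tilde u};q)_\nu/(\eta;\z)_\nu\big)$, all of which have positive weight. Exponentiating and applying the bracket gives~\eqref{FGI}. Moreover $R_k/R_0$ is a polynomial of degree at most $4k$ in the $(1-\z^i\eta_j)^{-1}$ and at most $3k$ in the entries of $(1+AH)^{-1}A$.

These entries are fixed Laurent polynomials divided by $\delta$. If $\eta_j^m=1-z_j$, then $\eta_j$ and $(1-\z^i\eta_j)^{-1}$ are $O(\|z\|)$, and $|D_\z(\eta)|\le\prod_j(1+|\eta_j|)^{m}=O(\|z\|^N)$. The bound follows.
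\end{proof}

\subsection{The Galois action}
\label{sub.galois}

Let $\mathcal K$ be an algebraic closure of $\BQ(z)$ containing the elements of $\bigcup_m\Qb[\![t^{1/m}]\!]$ that are algebraic over $\BQ(z)$. Let $\mathcal G$ be its Galois group over $\BQ(z,t^{1/\infty})$.

\begin{proposition}\label{prop.galois}
For every $\sigma\in\mathcal G$ there is a $c\in\Zh(2)$ such that, with $\kappa=\sigma(\delta^{1/2})/\delta^{1/2}$,
\[
\sigma f_{\nu,\z}(t,h)=\kappa\,\ve_{\sigma\z}(c)\,f_{\nu,\sigma\z}(t,h)\qquad\text{for all }\nu\text{ and }\z .
\]
\end{proposition}

\begin{proof}
An automorphism of $\Qb$ acting on the coefficients of power series sends $f_{\nu,\z}$ to $f_{\nu,\sigma\z}$, by~\eqref{fdef}. We may therefore assume that $\sigma$ fixes $\Qb$.

Define $b\in\Zh^N$ by $\sigma z_j^{1/n}=\e(b_j/n)z_j^{1/n}$ for all $n$. Then $\sigma\eta_\alpha=\eta_{\alpha+Ab}$. Define $\mathfrak m_j(\alpha_j+m\Zh)\in\Zh$ by
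\[
\sigma\big((1-\eta_{\alpha,j})^{1/n}\big)=\e\big(\mathfrak m_j(\alpha_j+m\Zh)/n\big)\,(1-\eta_{\alpha+Ab,j})^{1/n}\qquad(n\ge1).
\]
The identity $\prod_{Y^d=X}(1-Y)=1-X$ shows that, as $m$ varies, these numbers form a $\Zh$-valued measure $\mathfrak m_j$ on $\Zh$ of total mass $b_j$. Put $c_0=\sum_j\int x\,d\mathfrak m_j(x)\in\Zh$.

Given $\z$ of order $m$, choose an odd $k$ with $\z^k=\e(1/m)$. Then $\z^i\eta_{\alpha,j}=\eta_{\alpha',j}$ if and only if $i\equiv k(\alpha_j'-\alpha_j)$ modulo $m$. Hence
\[
\sigma D_\z(\eta_\alpha)=\e\Big(\frac{k(c_0-\alpha\cdot b)}m\Big)D_\z(\eta_{\alpha+Ab}).
\]
The function $\chi$ is periodic, so it extends to $\Zh^N$. Taking $n'=kb$ in~\eqref{chi} gives
\[
\hat\chi(\alpha)=\frac{\hat\chi(\alpha+Ab)}{\chi(kb)}\,\e\Big(\frac{kb\cdot(\alpha+Ab+a/2)}m\Big),\qquad
\chi(kb)=(-1)^{a\cdot b}\,\e\Big(\frac{kb^tAb+a\cdot b}{2m}\Big).
\]
Finally, $\sigma$ multiplies $z^{(1-m)a/2m}$ by $(-1)^{a\cdot b}\e(a\cdot b/2m)$. Combining these factors, we see that $\sigma$ sends the term of~\eqref{FGI} with index $\alpha$ to the term with index $\alpha+Ab$ multiplied by $\kappa\,\e\big(k(c_0+Q(b))/m\big)$. So we can take $c$ to be $c_0+Q(b)$ times the generator $(\e(1/m)^{\otimes2})_m$ of $\Zh(2)$.
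\end{proof}

\begin{corollary}\label{cor.rational}
Let $\z^{(1)},\dots,\z^{(w)}\in\mu_m$ satisfy $\prod_l\ve_{\z^{(l)}}(c)=1$ for all $c$, and let $\gamma_l\in\BZ$. Then, with $s=t^{1/m}$,
\be\label{shape}
\prod_{l=1}^wf_{\nu_l,\z^{(l)}}(t,\gamma_lh)=\sum_{k\ge0}h^k\,\delta^{-3k-w/2}\sum_{i\in\{0,\dots,m-1\}^N}s^{-i}\psi_{k,i}(z),
\ee
where $\psi_{k,i}\in\Qb[z^{\pm1}]$ has degree at most $C_Ak+C'$, and $C'$ depends only on $A$ and the $\nu_l$.
\end{corollary}

\begin{proof}
Let $P$ be $\delta^{3k+w/2}$ times the coefficient of $h^k$. By Proposition~\ref{prop.galois} it lies in $\Qb(z,t^{1/\infty})$. Since it is a power series in $s$, it equals $\sum_is^{-i}\psi_{k,i}$ with $\psi_{k,i}\in\Qb(z)$. Each $s^{-i}\psi_{k,i}$ is a linear combination, with constant coefficients, of the conjugates of $P$ over $\Qb(z)$. By Proposition~\ref{prop.FGI}, and since $|s^i|\le\prod_j\max(1,|t_j|)$, we get $\psi_{k,i}=O(\|z\|^{C_Ak+C'})$. A rational function with this bound has no poles on $(\BC^\times)^N$, and Cauchy's estimates bound its degree.
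\end{proof}

\subsection{A B\'ezout identity}

Put $\bar F_\nu(s,q)=F_\nu(s,q^{-1})$ and $S_{\nu,\nu'}=F_\nu\bar F_{\nu'}$.

\begin{proposition}\label{prop.bezout}
We have $S_{\nu,\nu'}\in\BZ[q^{\pm1}][\![s]\!]$. There are integers $\beta_{\nu,\nu'}$, almost all zero, with $\sum\beta_{\nu,\nu'}S_{\nu,\nu'}=1$.
\end{proposition}

\begin{proof}
We have $Q(n-l)-Q(l)=Q(n)-l\cdot(An+a)$. Summing over $l$ by the $q$-binomial theorem, we find that the coefficient of $s^n$ in $S_{\nu,\nu'}$ is
\be\label{qbin}
(-1)^{a\cdot n}q^{Q(n)+\nu\cdot n}\prod_j\frac{(q^{\mu_j}x_j;q)_{n_j}}{(q;q)_{n_j}},\qquad x_j=q^{-(An)_j},\quad\mu_j=1-a_j-\nu_j-\nu_j' .
\ee
This is a Laurent polynomial in $q$. Put
\[
b_j=\frac{(x_j;q)_{n_j}}{(q;q)_{n_j}},\qquad b_j'=\frac{(qx_j;q)_{n_j}-(x_j;q)_{n_j}}{x_j\,(q;q)_{n_j}} .
\]
Choose $B_{ij}\in\BZ[X_1^{\pm1},\dots,X_N^{\pm1}]$ with $1-X^{-Ae_i}=\sum_jB_{ij}(X)(1-X_j)$, and consider
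\[
d_n=\det\big(\diag(b)-B(q^{n_1},\dots,q^{n_N})\,\diag(b')\big).
\]
The pair $(\nu,\mu)$ runs through $\BZ^{2N}$. Expanding the determinant by columns therefore shows that $\sum_n(-1)^{a\cdot n}q^{Q(n)}d_ns^n$ is an integer combination of the $S_{\nu,\nu'}$.

If $n_j=0$, then $b_j=1$ and $b'_j=0$. So $d_0=1$, and in general $d_n$ equals the principal minor on the support of $n$. If $n_j>0$, then $b_j$ and $b_j'$ are $1-x_j$ and $1-q^{n_j}$ times the common factor $(qx_j;q)_{n_j-1}/(q;q)_{n_j}$. After this factor is taken out of the $j$-th column, every row of the minor sums to zero, by the choice of $B$. Hence $d_n=0$ for $n\ne0$.
\end{proof}

\subsection{Specialisation}
\label{sub.spec}

The ring $\mathcal A_0=\BQ[z^{\pm1},\delta^{-1},t^{1/\infty}]$ is a union of smooth $\BQ$-algebras, hence normal. Its integral closure $\mathcal A$ in $\mathcal K$ contains the coefficients of~\eqref{FGI}. Extend the map $z\mapsto z^\circ$, $t_j^{1/m}\mapsto1$ to a $\Qb$-algebra homomorphism $\ev:\mathcal A\to\Qb$, and put $f_{\nu,\z}(h)=\ev f_{\nu,\z}(t,h)$. Proposition~\ref{prop.bezout} gives
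\be\label{bezout1}
\sum\beta_{\nu,\nu'}f_\nu\bar f_{\nu'}=1 .
\ee
In particular, at each $\z$ some $f_{\nu,\z}(0)$ is non-zero.

For $\sigma\in G_\BK$ the maps $\sigma\circ\ev$ and $\ev$ agree on $\mathcal A_0$. By normality, $\sigma\circ\ev=\ev\circ\tilde\sigma$ for some $\tilde\sigma\in\mathcal G$. Proposition~\ref{prop.galois} then gives~\eqref{type} for all $f_\nu$ at once, with $\kappa$ the character of $\sqrt{\delta^\circ}$. By the non-vanishing just noted, $c(\sigma)$ is unique and $c$ is a continuous cocycle. This defines the type $\tau$. The same proposition shows that another choice of $\ev$ multiplies all $f_{\nu,\z}$ by $\pm\ve_\z(c')$, with a fixed sign and a fixed $c'\in\Zh(2)$. This changes $c$ by a coboundary.

\section{\texorpdfstring{Continuation and gluing of $p$-adic series}{Continuation and gluing of p-adic series}}

We now fix a prime $p$, an embedding $\Qb\subset\BC_p$ and a tower $\uz$. After some preliminaries we prove a continuation principle, Theorem~\ref{thm.cont}, and deduce the main theorems from it.

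\subsection{Overconvergent Witt vectors}

The ring $\W_r$ is complete for the valuation
\[
v_r\Big(\sum p^k[x_k]\Big)=\min_k\,(v(x_k)+rk).
\]
Let $\W_r^+$ be the subring where $v_r\ge0$, and put $\W_0^+=\W$. Frobenius is a bijection $\varphi:\W_r\to\W_{pr}$ with $v_{pr}\circ\varphi=pv_r$ and $\iota_{n+1}\circ\varphi=\iota_n$. Put $\W^\dagger=\bigcup_r\W_r$. If $X\in p\W^\dagger$, then $v_r(X)\ge r/2$ for all large $r$. It follows that every element of $\W^\dagger$ that is not divisible by $p$ is a unit.

Let $\varpi=[(p,p^{1/p},\dots)]$, and fix Teichm\"uller elements $\varpi^\alpha$ for $\alpha\in\BQ$, multiplicative in $\alpha$. Then $\omega=p-\varpi$ generates the kernel of $\theta$ on $\W$.

We also put $x=\bq^{m_0}-1$, and denote reduction modulo $p$ by a bar. We have $v(\bar x)=p/(p-1)$. The $k$-th Teichm\"uller coefficient of $x$ is a polynomial in $\bar x^{1/p^k}$ without constant term. For $r>1$ the term $[\bar x]$ therefore dominates, and
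\be\label{xunit}
x\in\W_r^\times,\qquad v_r(x)=\frac p{p-1}\qquad(r>1).
\ee

\begin{lemma}\label{lem.unique}
Let $0\ne\Phi\in\W^\dagger$. There are $\mu_0\in\BZ_{\ge0}$ and $\mu_1\in\BQ$ with $v(\theta\iota_n\Phi)=\mu_0+\mu_1p^{-n}$ for large $n$. If $\Phi'\in\W^\dagger$ and $E\in\Fil^1$ satisfy $\iota_n\Phi=e^{E/p^n}\iota_n\Phi'$ for large $n$, then $\Phi=\Phi'$ and $E=0$.
\end{lemma}

\begin{proof}
Write $\Phi=p^{\mu_0}[y](1+X)$ with $X\in p\W^\dagger$. For large $n$ we have $v(\theta\iota_nX)\ge p^{-n}v_{p^n}(X)\ge\frac12$. This gives the first claim with $\mu_1=v(y)$. Applying it to $\Phi-\Phi'$ shows that $\Phi=\Phi'$, and then $E=0$.
\end{proof}

The next lemma is a standard kind of decompletion statement (compare~\cite{CC}). It is used only for Proposition~\ref{prop.compare} and for the $4_1$ knot.

\begin{lemma}\label{lem.laurent}
Let $L/\BQ_p$ be finite and unramified, and let $\Phi\in\W_r$ satisfy $\theta\iota_n\Phi\in L(\mu_{p^n})$ for large $n$. If $r>1$, then $\Phi$ is a Laurent series in $x$ over $\calO_L$ that converges for $0<v(x)<\frac p{(p-1)r}$. If $r<1$, then $\Phi\in\calO_L[\![x]\!]$.
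\end{lemma}

\begin{proof}
Let $r>1$, and let $k_L$ be the residue field of $L$. Suppose first that $\bar\Phi\in\calO^\flat$. For large $n$ we have $v(\theta\iota_n(\Phi-[\bar\Phi]))\ge\frac12$. So $\theta\iota_n\Phi$ is integral, and it lies in $\calO_L[\mu_{p^n}]=\theta\iota_n\calO_L[\![x]\!]$. Hence $\bar\Phi$ differs from an element of $k_L[\![\bar x]\!]$ by an element of valuation at least $p^n/2$. Letting $n$ grow gives $\bar\Phi\in k_L[\![\bar x]\!]$.

In general, multiplying by a power of $x$ shows that $\bar\Phi\in k_L(\!(\bar x)\!)$. Lift it to $\Phi_0\in x^{j}\calO_L[\![x]\!]$ with $jp/(p-1)\ge v_r(\Phi)$, and repeat with $(\Phi-\Phi_0)/p$. We obtain
\[
\Phi=\sum_kp^k\Phi_k,\qquad\Phi_k\in x^{j_k}\calO_L[\![x]\!],\qquad rk+\frac{pj_k}{p-1}\ge v_r(\Phi),
\]
which proves the first claim. If $\Phi\in\W$, we can take all $j_k\ge0$.

For the second claim we may assume $1/p<r<1$. By the first claim, $\Phi$ and $\varphi(\Phi)$ are Laurent series. The principal part of $\varphi(\Phi)$ is analytic on $\mathbb P^1$ outside the disc $v(x)\ge\frac1{(p-1)r}$ and vanishes at $\infty$. Since $\varphi(x)=(1+x)^p-1$, it is invariant under multiplication of $1+x$ by a primitive $p$-th root of unity. This moves the disc to a disjoint one. So the principal part is analytic on all of $\mathbb P^1$, and hence zero. Thus $\varphi(\Phi)$ and $\Phi$ lie in $\W$, and $\Phi\in\calO_L[\![x]\!]$.
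\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.compare}]
Let $L$ be the completion of $\BK(\z_0)$. By Lemma~\ref{lem.laurent}, gluing from level $0$ along $\uz$ means that there is a $G\in\calO_L[\![X]\!]$ with
\[
\varphi^n(f_{\z_n})(h)=G(\z_n^{m_0}e^{m_0h}-1)\qquad(n\ge0),
\]
where $\varphi$ is the Frobenius of $L$, extended so as to fix $\mu_{p^\infty}$. For $n=0$ this says that $f_{\z_0}$ is an integral series in $q-\z_0$. The root of unity $\z'=\varphi^n(\z_n)$ has the same $p$-part as $\z_n$, and its prime-to-$p$ part is $\z_0$. The left side is thus the series at $\z'$, twisted by the $n$-th power of Frobenius on $\BK\otimes\BQ_p$. The right side is the re-expansion of $f_{\z_0}$ at $\z'$. Their equality is the condition of~\cite[Def.~1.1]{GSWZ}.
\end{proof}

\subsection{Controlled series}

Let $\calZ=\BZ_{(p)}[q^{\pm1},(1-q^k)^{-1}:k\ge1]$. We embed it in $W(\BC_p^\flat)$ by $q\mapsto\bq$.

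\begin{definition}\label{def.control}
Let $r\in\BQ_{\ge0}$ and $b\in\{0,2\}$. A series $\Pi=\sum_d\pi_d(q)s^d\in\calZ[\![s]\!]$ is \emph{$(r,b)$-controlled} if the following hold.
\begin{itemize}
\item[(i)] $\varpi^{b|d|/m_0}\pi_d(\bq)\in\W_r^+$ for all $d$, where $|d|=\sum d_j$.
\item[(ii)] For all $n\ge0$ with $p^n\ge r$, the series $\Pi(s,\z_ne^h)$ has the form of the right side of~\eqref{shape} with $m=m_n$. The integer $w\ge0$ and the constant $C'$ do not depend on $n$, and $w$ is even if $b=0$.
\end{itemize}
For such $n$, let $\Pi_n^\circ\in\BdR$ be obtained from $\Pi(s,\z_ne^h)$ by applying $\ev$ and setting $h=h_n$.
\end{definition}

Besides $S_{\nu,\nu'}$ we need three more series. For a positive integer $\gamma$ prime to $pm_0$, put
\[
T_{\nu;\nu_1',\dots,\nu_p'}=F_\nu(s^p,q^p)\prod_{i=1}^p\bar F_{\nu_i'},\qquad
\Gamma=F_\nu(s,q^\gamma)^\gamma\,\bar F_{\nu'},\qquad
\Theta=\frac{T_{\nu;\nu',\dots,\nu'}^{\,p}-S_{\nu,\nu'}^{\,p^2}}p .
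\]
The last one lies in $\calZ[\![s]\!]$, because $F_\nu(s^p,q^p)\equiv F_\nu^p$ modulo $p$.

\begin{lemma}\label{lem.control}
The series $S_{\nu,\nu'}$ are $(0,0)$-controlled. The series $T$, $\Gamma$ and $\Theta$ are $(2,2)$-controlled. If $p$ is odd, the series $T$ are also $(\frac p{p-2},0)$-controlled.
\end{lemma}

\begin{proof}
At $q=\z_ne^h$ the exponential factors of~\eqref{fdef} cancel in $S$ and $\Gamma$ for $n\ge0$, and in $T$ for $n\ge1$. Condition (ii) then follows from~\eqref{eps} and Corollary~\ref{cor.rational}, with $w=2$, $\gamma+1$ and $p+1$ respectively. For $\Theta$ we can take $w=2p^2$, since $p(p+1)$ is even. Condition (i) for $S$ is part of Proposition~\ref{prop.bezout}.

The $k$-th cyclotomic polynomial in $\bq$ is a unit of $\W$ unless $k$ is one of the $m_n$. So if $\pi\in\calZ$ is regular at all $\z_n$ with $n\ge1$ and has a pole of order at most $j$ at $\z_0$, then $x^j\pi(\bq)\in\W$. By~\eqref{Fdef}, this applies to the coefficient of $s^d$ in $T$, $\Gamma$ and $\Theta$ with $j=\lfloor|d|/m_0\rfloor$. Since $v_2(x)\le2$, we get (i) for $(r,b)=(2,2)$.

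Finally, let $p$ be odd and $r=p/(p-2)$. Write $T=U\prod_iS_{\nu,\nu_i'}$ with $U=F_\nu(s^p,q^p)/F_\nu^p$. The coefficients of $\log U$ lie in $p\calZ$. By~\eqref{fdef} they are regular at $\z_n$ for $n\ge1$ and have at most a simple pole at $\z_0$. So they lie in $px^{-1}\W$, and on them
\[
v_r\ge r-\frac p{p-1}=\frac{v_r(p)}{p-1}.
\]
Since $v(k!)\le k/(p-1)$, the coefficients of $U=\exp(\log U)$ lie in $\W_r^+$.
\end{proof}

\subsection{The continuation principle}

For $r'\ge r$ put
\[
\Lambda(r,r')=\sum_{n\ge0,\;p^n\ge r}\frac{\min(r',p^n)-r}{p^n}.
\]
This is a continuous function of $r'$ that tends to infinity.

\begin{theorem}\label{thm.cont}
There is a number $e\ge0$, depending only on $A$, $b$ and the valuations of $z_j^\circ$ and $\delta^\circ$, with the following property. If $\Pi$ is $(r,b)$-controlled and $\Lambda(r,r')>e$, then there is an element $\Pi^\circ\in\W_{r'}$ such that
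\[
\iota_n\Pi^\circ=\Pi_n^\circ\qquad\text{whenever }p^n\ge r' .
\]
If $b=0$ and all $z_j^\circ$ are units, one can take $e=3v(\delta^\circ)$.
\end{theorem}

The argument is a Witt vector version of Bernstein's inequality, which bounds a polynomial everywhere in terms of its degree and its size on a disc.

\begin{proof}
Below, $C$ denotes positive integers depending only on $A$, not always the same.

\medskip\noindent
\emph{Step 1: a universal ring.}
Take variables $Y_0,\dots,Y_N$ and set $z_j=1-p^bY_j/Y_0$. Let $\calR$ be the integral closure of $\Zb[Y]$ in an algebraic closure of its fraction field. Put
\[
G=Y_0\prod_{j=1}^Np^bY_j(Y_0-p^bY_j),\qquad D=G^C\delta^{1/2},
\]
with $C$ so large that $D\in\calR$. Then $Gz_j^{\pm1}$ and $G^Ct_j^{\pm1}$ lie in $\calR$.

Put $\W(\calR)=W(\varprojlim_\varphi\calR/p)$. The ring $\calR$ is normal and closed under taking roots, so Frobenius $\calR/p^{1/p}\to\calR/p$ is bijective. By~\cite[Lem.~3.9, Lem.~3.10, Rem.~3.11]{BMS}, it follows that $\omega$ is a non-zero-divisor of $\W(\calR)$ and that $\theta$ identifies $\W(\calR)/\omega$ with the $p$-adic completion $\widehat\calR$. Put $\BB_k=\W(\calR)[1/p]/\omega^k$. This is an algebra over $\BdR/\Fil^k$.

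Choose $s_j$ with $s_j^{m_0}=t_j$, and compatible $p$-power roots of $G$, $z_j$, $s_j$ and $\delta^{1/2}$. They define Teichm\"uller elements $[G],[D]\in\W(\calR)$ and $[z_j],[s_j],[\delta^{1/2}]\in\W(\calR)[[G]^{-1}]$. Put $[t_j]=[s_j]^{m_0}$ and $[\delta]=[\delta^{1/2}]^2$.

By a \emph{point} we mean a $\Zb$-algebra homomorphism $y:\calR\to\Zb$ with $y(GD)\ne0$. It induces maps $\W(\calR)\to\W$ and $\BB_k[[GD]^{-1}]\to\BdR/\Fil^k$, also denoted by $y$. We call $y$ a \emph{test point} if $v(y(Y_0)-1)>0$ and $v(y(Y_j))>0$ for $j\ge1$.

\medskip\noindent
\emph{Step 2: denominators.}
The ring $\Qb[z^{\pm1},\delta^{-1/2}]$ is \'etale over both $\Qb[z]$ and $\Qb[t]$. Its natural map to $\BB_1[[GD]^{-1}]$ therefore has unique lifts $\lambda_0$ and $\lambda$ to $\BB_k[[GD]^{-1}]$ with $\lambda_0(z_j)=[z_j]$ and $\lambda(t_j)=[t_j]$. They are related by Taylor's formula
\[
\lambda(\phi)=\sum_\alpha\lambda_0\big(\partial_t^\alpha\phi/\alpha!\big)\,\big([t]-\lambda_0(t)\big)^\alpha .
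\]
Since $t_j$ and $\delta$ are Laurent polynomials in $z$, the differences $[t_j]-\lambda_0(t_j)$ and $[\delta]-\lambda_0(\delta)$ lie in $\omega[G]^{-C}\BB_k$.

Let $\psi\in\Qb[z^{\pm1}]$ have degree at most $d$, and let $\beta\in\frac12\BZ_{\ge0}$. Then $\partial_t^\alpha(\delta^{-\beta}\psi)$ is $\delta^{-\beta-2|\alpha|}$ times a Laurent polynomial of degree at most $d+C|\alpha|$. Expanding the powers of $\lambda_0(\delta)$ around those of $[\delta]$ by the binomial series, we obtain
\be\label{denom}
\lambda(\delta^{-\beta}\psi)\in\sum_{j\ge0}\omega^j\,[G]^{-d-Cj}\,[D]^{-2\beta-4j}\,\BB_k .
\ee

For $p^n\ge r$, define $\Pi_n\in\BB_k[[GD]^{-1}]$ from the expression in Definition~\ref{def.control}(ii). We apply $\lambda$ to the functions of $z$, replace $s$ by $[s]^{1/p^n}$, and replace $h$ by $h_n\in\omega\BB_k$. The factors $[s]^{-i/p^n}$ with $0\le i_j<m_n$ lie in $[G]^{-C}\W(\calR)$. By~\eqref{denom}, the term with $h^l$ contributes multiples of $\omega^{l+j}$ with denominator $[G]^{C(l+j+1)+C'}[D]^{6l+4j+w}$, and only $l+j<k$ matters. Hence there is a $k_0$, independent of $n$ and $k$, such that
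\be\label{clear}
E^{k+k_0}\,\Pi_n\ \text{ lies in the image of }\BB_k,\qquad\text{where }E=[G]^C[D]^6 .
\ee
The element $E$ does not depend on $\Pi$.

\medskip\noindent
\emph{Step 3: lattices.}
For an integer $J\ge0$ put
\[
k_n=\max\big(0,\lfloor J/p^n\rfloor-k_0\big),\qquad\rho_J(X)=\prod_{p^n\ge r}(X-\varpi^{p^n-r})^{k_n},
\]
and let
\[
L_J(\calR)=\W(\calR)[X]\big/\big(\rho_J(X),\ \varpi^rX-p\big).
\]
Define $L_J$ in the same way with $\W$ in place of $\W(\calR)$.

The linear factors of $\rho_J$ filter $\W(\calR)[X]/\rho_J$ by copies of $\W(\calR)$. On each copy $\varpi^rX-p$ acts as one of the non-zero-divisors $-\varphi^n(\omega)$. So $L_J(\calR)$ has a finite filtration, compatible with all points, whose graded pieces are $\W(\calR)/\varphi^n(\omega)\cong\widehat\calR$. In particular it has no $p$-torsion. The elements $\varphi^n(\omega)=p-\varpi^{p^n}$ are pairwise comaximal once $p$ is inverted, so the maps $\varphi^{-n}$ give an isomorphism
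\[
L_J(\calR)[1/p]\cong\prod_{p^n\ge r}\BB_{k_n}.
\]
The same statements hold for $L_J$.

We claim that \emph{an element of $L_J(\calR)[1/p]$ lies in $L_J(\calR)$ if every test point maps it into $L_J$.} It suffices to show that $L_J(\calR)/p\to\prod_yL_J/p$ is injective, where $y$ runs over the test points. By the filtration, this reduces to the injectivity of $\calR/p\to\prod_y\Zb/p$.

Suppose then that $u\in\calR$ has $v(y(u))\ge1$ at all test points. The same holds for the conjugates of $u$ over $\Zb[Y]$. Their $i$-th elementary symmetric function is thus a polynomial in $Y$ of valuation at least $i$ on an open unit polydisc with its coordinate hyperplanes removed. The supremum of a polynomial on this set is its Gauss norm, so this polynomial is divisible by $p^i$. Hence $u/p$ is integral over $\Zb[Y]$ and lies in $\calR$. This proves the claim.

\medskip\noindent
\emph{Step 4: the test points.}
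If $k_n>0$, then $J/p^n\ge k_n+k_0$. By~\eqref{clear} there is an element $P_J\in L_J(\calR)[1/p]$ whose $n$-th component maps to $E^{J/p^n}\Pi_n$ for every $n$. We show that $P_J\in L_J(\calR)$.

Let $y$ be a test point. Then $v(y(t_j))>b$ and $v(y(s_j))>b/m_0$. By Definition~\ref{def.control}(i), the series
\[
\Pi_y=\sum_d\pi_d(\bq)\,y([s])^d
\]
converges in $\W_r^+$. The ring $\W[p/\varpi^r]$ is dense in $\W_r^+$, and $L_J$ is closed in $L_J[1/p]$. So $(\iota_n\Pi_y)_n$ lies in $L_J$.

The power series $z(t)$ and $\delta(t)^{-1}$ have integer coefficients, so they converge at $y([t])$ in $\BdR/\Fil^k$. If $b=2$, the same is true of $\delta(t)^{-1/2}$, whose coefficient of $t^d$ lies in $4^{-|d|}\BZ$. The vector $y(z)$ is congruent to $1$, so by Hensel's lemma it is the value of $z(t)$ at $y(t)$. By \'etaleness, evaluating these power series at $y([t])$ is the map $y\circ\lambda$, up to the sign of $\delta^{1/2}$.

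We can therefore evaluate the identity in Definition~\ref{def.control}(ii) at $s=y([s])^{1/p^n}$, separately for each of the finitely many powers of $h$ that matter. This gives $y(\Pi_n)=\pm\iota_n\Pi_y$, with a sign independent of $n$. Hence $y(P_J)$ is the image of $\pm y(E)^J\Pi_y$ and lies in $L_J$. Step~3 now gives $P_J\in L_J(\calR)$.

\medskip\noindent
\emph{Step 5: the point $z^\circ$.}
Choose a point $y$ with $y(z)=z^\circ$ that sends all the chosen roots of the $s_j$ to $1$ and sends $\delta^{1/2}$ to $\ev(\delta^{1/2})$ up to sign. For this, let $y(Y_0)$ be the smallest non-negative power of $p$ that makes all $y(Y_0)(1-z_j^\circ)/p^b$ integral. The roots of the $t_j$ can be prescribed independently, since $t_j$ has a simple zero along $Y_j=0$ and the other $t_i$ do not vanish there. The resulting homomorphism extends to $\calR$ by integrality. After replacing $\Pi$ by $-\Pi$ if necessary, it is enough to interpolate the elements $y(\Pi_n)$, because $y([s])=1$ and uniqueness of \'etale lifts give $y(\Pi_n)=\pm\Pi_n^\circ$ with a fixed sign.

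Let $e$ be the valuation of the Teichm\"uller element $y(E)$. It depends only on the data in the statement, since $1-z_j^\circ$ is a signed monomial in $z^\circ$. If $b=0$ and the $z_j^\circ$ are units, then $y(G)$ is a unit and $e=3v(\delta^\circ)$.

Represent $y(P_J)$ by $p_J\in\W[X]$ and put $\Phi_J=y(E)^{-J}p_J(p/\varpi^r)$. Then
\[
\iota_n\Phi_J\equiv y(\Pi_n)\pmod{\Fil^{k_n}}.
\]
The polynomial $p_{J+1}-y(E)p_J$ vanishes in $L_J[1/p]$, and hence in $L_J$. So $\Phi_{J+1}-\Phi_J$ lies in $y(E)^{-J-1}\rho_J(p/\varpi^r)\,\W[p/\varpi^r]$, and
\[
v_{r'}(\Phi_{J+1}-\Phi_J)\ge\sum_{p^n\ge r}k_n\big(\min(r',p^n)-r\big)-e(J+1)=\big(\Lambda(r,r')-e\big)J-O(\log J).
\]
Thus $\Phi_J$ converges in $\W_{r'}$. For fixed $n$ we have $k_n\to\infty$ as $J\to\infty$, and the continuity of $\iota_n$ finishes the proof.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.level}]
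Put $g_{\nu,n}=f_{\nu,\z_n}(h_n)$ and $\bar g_{\nu,n}=\bar f_{\nu,\z_n}(h_n)$. By Lemma~\ref{lem.control} and Theorem~\ref{thm.cont}, we have $\iota_nS^\circ_{\nu,\nu'}=g_{\nu,n}\bar g_{\nu',n}$ in the range stated there. Since
\[
\Lambda(0,p^{n_0})=n_0+\frac p{p-1},
\]
taking $r'$ slightly smaller than $p^{n_0}$ proves Theorem~\ref{thm.level}(b). The rest of the proof has four steps.

\medskip\noindent
\emph{Step 1: gluing with an unknown period.}
By~\eqref{bezout1} and Lemma~\ref{lem.unique}, we have $\sum\beta_{\nu,\nu'}S^\circ_{\nu,\nu'}=1$. So some $S^\circ=S^\circ_{\nu,\nu'}$ is not divisible by $p$, and is a unit of $\W^\dagger$. For this pair put $T^\circ=T^\circ_{\nu;\nu',\dots,\nu'}$ and $U=T^\circ/(S^\circ)^p$. The relation $(T^\circ)^p-(S^\circ)^{p^2}=p\,\Theta^\circ$ gives $U^p\equiv1$, and so $U\equiv1$, modulo $p$. For large $n$ the $g_{\nu,n}$ are units, and
\[
g_{\nu,n-1}=g_{\nu,n}^{\,p}\;\iota_nU .
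\]

Take $r$ so large that $v_{\rho}(U-1)\ge\rho/2$ for all $\rho\ge r$. Then $v_r(\varphi^{-k}U-1)\ge r/2$ for all $k\ge0$. On such elements each $p$-th power increases the valuation of the difference from $1$ by at least $r/2$. So the product
\[
P=\prod_{k\ge0}(\varphi^{-k-1}U)^{p^k}
\]
converges to a unit of $\W_r$, and $\varphi(P)=P^pU$.

The units $u_n=g_{\nu,n}/\iota_nP$ therefore satisfy $u_n^p=u_{n-1}$ for large $n$. Their residues define an element $u\in(\BC_p^\flat)^\times$. The quotients $u_n/\iota_n[u]$ lie in $1+\Fil^1$ and are compatible with $p$-th powers. Hence they equal $\exp(-\Omega/(m_n\ell))$ for a single $\Omega\in\Fil^2$. For $\mu\in\BZ^N$ put $\Phi_\mu=[u]P\,S^\circ_{\mu,\nu'}/S^\circ\in\W^\dagger$. Then
\be\label{weak}
\iota_n\Phi_\mu=\exp\Big(\frac\Omega{m_n\ell}\Big)\,g_{\mu,n}\qquad\text{for large }n .
\ee
Since $\Phi_\nu\ne0$, Lemma~\ref{lem.unique} shows that $\Omega=\Omega(\uz)$ is determined by the tower.

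\medskip\noindent
\emph{Step 2: identifying the period.}
Let $\gamma$ be a positive integer prime to $pm_0$. Apply Step~1 to the towers $\uz^\gamma$ and $\uz^{-1}$, for which $\ell$ becomes $\gamma\ell$ and $-\ell$. Form $\Gamma$ from descendants that are non-zero along these two towers. By~\eqref{weak}, there is a non-zero $\Phi\in\W^\dagger$ with
\[
\iota_n\Phi=\exp\Big(\frac{\Omega(\uz^\gamma)-\Omega(\uz^{-1})}{m_n\ell}\Big)\,\iota_n\Gamma^\circ\qquad\text{for large }n .
\]
Lemma~\ref{lem.unique} gives $\Omega(\uz^\gamma)=\Omega(\uz^{-1})$. This includes $\gamma=1$, so $\Omega(\uz^\gamma)=\Omega(\uz)$.

Now let $\sigma\in G_v$. By~\eqref{eps}, the roots of unity $\epsilon_n=\ve_{\sigma\z_n}(c(\sigma))$ define an element $\epsilon\in\calO^\flat$. We have
\[
\epsilon_n=\iota_n[\epsilon]\,\exp\Big(-\frac{\log[\epsilon^{m_0}]}{m_n}\Big),\qquad\log[\epsilon^{m_0}]\cdot\sigma\ell=c_p(\sigma).
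\]
Apply $\sigma$ to~\eqref{weak}, use~\eqref{type}, and compare with~\eqref{weak} for the tower $\sigma\uz$. By Lemma~\ref{lem.unique},
\[
\sigma\,\Omega(\uz)=\Omega(\sigma\uz)+c_p(\sigma).
\]
So $\Omega(\uz)$ satisfies~\eqref{Omega} for every $\sigma$ that raises $\uz$ to a positive integer power. These $\sigma$ are dense in $G_v$, because the cyclotomic character $G_v\to(\BZ/m_0)^\times\times\BZ_p^\times$ is an open map. By continuity~\eqref{Omega} holds for all $\sigma$, and $\Omega(\uz)=\Omega_c$. As $m_n\ell=m_n^2h_n$, equation~\eqref{weak} is~\eqref{glue} for large $n$.

\medskip\noindent
\emph{Step 3: lowering the level.}
Choose $(r,b)$ for the series $T$ as in Lemma~\ref{lem.control}, and $r'$ with $\Lambda(r,r')>e$. Then $r'>1$, and $r'$ is independent of the tower and of the indices of $T$. Write $\hat g_{\mu,n}$ for the right side of~\eqref{weak}. Multiplying the $p$-th power of~\eqref{bezout1} by $\hat g_{\mu,n-1}$ gives, for $p^n\ge r'$,
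\be\label{dwork}
\hat g_{\mu,n-1}=\sum_{\nu_1,\nu_1',\dots,\nu_p,\nu_p'}\iota_n\big(T^\circ_{\mu;\nu_1',\dots,\nu_p'}\big)\prod_{i=1}^p\beta_{\nu_i,\nu_i'}\,\hat g_{\nu_i,n}.
\ee

Say that $\mu$ is \emph{good for} $\rho$ if $\Phi_\mu\in\W_\rho$ and $\iota_n\Phi_\mu=\hat g_{\mu,n}$ for all $n\ge0$ with $p^n\ge\rho$. Suppose that $\rho\ge r'$ and that the finitely many $\nu$ occurring in~\eqref{bezout1} are good for $\rho$. For $p^n\ge\rho$, the right side of~\eqref{dwork} is then $\iota_n\Psi$ for a single $\Psi\in\W_\rho$. By Lemma~\ref{lem.unique}, $\Phi_\mu=\varphi^{-1}\Psi$. So every $\mu$ is good for $\rho/p$.

The supposition holds for $\rho=p^kr'$ with $k$ large. By descending induction, every $\mu$ is good for $r'/p$. Hence all $f_\mu$ glue from each level $n_0$ with $p^{n_0+1}>r'$. For odd $p$ we may use $(r,b)=(\frac p{p-2},0)$, and
\[
\Lambda\Big(\frac p{p-2},\,p^{n_0+1}\Big)=n_0+\frac{p(p-3)}{(p-1)(p-2)} .
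\]
This proves Theorem~\ref{thm.level}(a).

\medskip\noindent
\emph{Step 4: the global statement.}
The level found in Step~3 depends on the embedding only through the place of $\BK$ that it induces. By Theorem~\ref{thm.level}(a), it can be taken to be $0$ if $p\ge5$ and $z_j^\circ$, $\delta^\circ$ are units. This gives an integer $M$ as required, with $f_\nu\in\calH^{(M)}_{\BK,\tau}$ for all $\nu$.

Passing to inverse towers shows that $\bar f_{\nu'}\in\calH^{(M)}_{\BK,\bar\tau}$, where $\bar\tau=(-c,\kappa)$. The product of the two modules is contained in $\calH^{(M)}_\BK$, and by~\eqref{bezout1} it contains $1$. So they are invertible. For $f\in\calH^{(M)}_{\BK,\tau}$ we have $f=\sum\beta_{\nu,\nu'}(f\bar f_{\nu'})f_\nu$, which proves the claim about generators.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.main}]
Part (b) follows from Lemma~\ref{lem.unique}, since the exponential in~\eqref{glue} has residue $1$. For (a), suppose that $f_\z=0$ whenever $\z^M=1$. If the order $m$ of $\z$ does not divide $M$, choose $p$ with $n=v(m)>v(M)$ and a tower with $\z_n=\z$. By induction on $m$ we have $f_{\z_{n-1}}=0$. Since $\iota_{n-1}$ is injective, the element $\Phi$ in~\eqref{glue} vanishes, and so $f_\z=0$.
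\end{proof}

\section{Examples and computations}

The two examples in this section prove Theorem~\ref{thm.sharp}.

\subsection{\texorpdfstring{The $4_1$ knot at the prime $3$}{The 4\_1 knot at the prime 3}}

Here $A=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, the coordinates $z_1^\circ=z_2^\circ$ are a primitive sixth root of unity, and $\delta^\circ=2/z_1^\circ-1=\sqrt{-3}$. Formula~\eqref{qbin} becomes
\[
S_{0,0}=\sum_{n_1,n_2\ge0}q^{-n_1n_2}\binom{n_1+n_2}{n_1}_{\!q}^{2}s_1^{n_1}s_2^{n_2}.
\]
At $q=1$ this equals $1/\delta$, by~\eqref{FGI}. The $q$-Lucas theorem then gives the constant term of $f_0\bar f_0$ at a root of unity $\z$ of order $m$:
\[
S(\z)=\frac1{\sqrt{-3}}\sum_{0\le j\le k<m}\binom kj_{\!\z}\binom kj_{\!\z^{-1}} .
\]
This yields the values~\eqref{41values}.

Let $p=3$ and take a tower with $m_0=1$. We have $3v(\delta^\circ)=\frac32$, and $\Lambda(0,r')=1+r'/2$ for $1\le r'\le3$. By Theorem~\ref{thm.cont}, $S_{0,0}^\circ$ lies in $\W_{r'}$ for every $r'>1$ and interpolates the series at $\z_n$ for all $n\ge1$. Since $\sqrt{-3}\in\BQ_3(\mu_3)$, Lemma~\ref{lem.laurent} applies with $L=\BQ_3$. So $S^\circ_{0,0}$ is a Laurent series in $q-1$ over $\BZ_3$ that converges for $0<v(q-1)<\frac32$, as claimed in Section~\ref{sub.exp}.

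If $f_0\bar f_0$ glued from level $0$, the same lemma would give $1/\sqrt{-3}=S(1)\in\BZ_3$, which is false. This proves Theorem~\ref{thm.sharp}(a).

\subsection{Arbitrarily large levels over the rationals}

Let $p$ be odd and $d=p^k$ with $k\ge1$. Take
\[
A=\begin{pmatrix}2d&1-2d\\1-2d&2d\end{pmatrix},\qquad z^\circ=\big(\tfrac12,\tfrac12\big).
\]
Then $\delta^\circ=2^{4d+1}d$, so $v(\delta^\circ)=k$.

Let $\z$ have order $m$. For $\mu\in\BZ^2$ let $g_\mu=f_{\mu-(d,d),\z}(0)$. The recursion
\[
F_\nu-F_{\nu+e_j}=(-1)^{a_j}q^{a_j+\nu_j}s_jF_{\nu+Ae_j}
\]
and the formula for $R_0$ in Proposition~\ref{prop.FGI} give
\be\label{rec}
g_\mu=g_{\mu+e_j}+\z^{d+\mu_j}g_{\mu+Ae_j},\qquad g_{\mu+me_j}=\tfrac12g_\mu\qquad(j=1,2).
\ee
Put $\vartheta_i=g_{(i,-i)}$. Compare the first relation for $j=1$ and $\mu=(i,-i)$ with the one for $j=2$ and $\mu=(i+2d,-i-2d)$. Together with the second relation this gives
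\be\label{theta}
\vartheta_i=\z^{d+i}\,\vartheta_{i+2d},\qquad\vartheta_{i+m}=\vartheta_i .
\ee

Suppose that $m=p^n$ with $n\ge k$. Applying the first relation in~\eqref{theta} $m/d$ times gives $\vartheta_i=\z^{im/d}\vartheta_i$. Hence $\vartheta_{d/p}=0$.

Suppose instead that $m=p^{k-1}=d/p$. Then $\vartheta_i=\z^i\vartheta_i$, so $\vartheta_i=0$ unless $m\mid i$. If $\vartheta_{d/p}$ were zero, all $\vartheta_i$ would vanish. The vectors $e_1$ and $Ae_1$ both have coordinate sum $1$, so~\eqref{rec} would give $g_\mu=0$ first for $\mu_1+\mu_2\le0$ and then for all $\mu$. This contradicts~\eqref{bezout1}. Hence $\vartheta_{d/p}\ne0$.

Thus the descendant with $\nu=(d/p-d,\,-d/p-d)$ has constant term zero at the roots of unity of order $p^n$ for all $n\ge k$, but not at those of order $p^{k-1}$. By Lemma~\ref{lem.unique} it does not glue from level $k-1$. This proves Theorem~\ref{thm.sharp}(b).

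\end{document}
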